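\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ALN}{\mathscr{Y}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\Vphys}{V_{\mathrm{phys}}}
\newcommand{\Vint}{V_{\mathrm{int}}}
\newcommand{\piphys}{\pi_{\mathrm{phys}}}
\newcommand{\piint}{\pi_{\mathrm{int}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Res}{Res}
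\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spa}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Classification of measures on cut-and-project sets]{A short proof of the classification of invariant measures on cut-and-project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"uhr, Smilansky and Weiss classified the probability measures on irreducible cut-and-project sets in $\R^d$ $(d\geq 2)$ that are invariant and ergodic under $\SL_d(\R)$. Each of them comes from a closed orbit of a group built from $\SL_k$ or $\Sp_{2k}$ over a real number field. We give a short proof of this theorem. The field is obtained as a commutant, by Schur's lemma, and the group is identified by computing a few matrix commutators. The measure is then recovered from a single unipotent orbit.
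\end{abstract}

\maketitle

\section{Introduction}

A \emph{cut-and-project set} is the projection to $\R^d$ of those points of a higher-dimensional grid which lie in a given strip. To be precise, let $d\geq 2$, $m\geq 0$ and $n=d+m$, and write
$$\R^n=\Vphys\oplus\Vint,\qquad \Vphys=\R^d,\quad \Vint=\R^m,$$
with projections $\piphys$ and $\piint$. A \emph{grid} $\LL\subset\R^n$, that is, a translate of a lattice, and a \emph{window} $W\subset \Vint$ determine the set
$$\Lambda(\LL,W)=\{\piphys(v): v\in\LL,\ \piint(v)\in W\}.$$
It is called \emph{irreducible} when conditions \textbf{(D)}, \textbf{(I)} and \textbf{(Reg)} of \S\ref{subsec: cp} hold.

Let $\ASL_n(\R)=\SL_n(\R)\ltimes\R^n$, and let $\ALN_n=\ASL_n(\R)/\ASL_n(\Z)$ be the space of grids of covolume one. In their work on the Lorentz gas, Marklof and Str\"ombergsson \cite{MS} constructed $\SL_d(\R)$-invariant random cut-and-project sets, by drawing $\LL$ from a homogeneous measure on $\ALN_n$. R\"uhr, Smilansky and Weiss \cite{RSW} showed that every ergodic invariant measure on irreducible cut-and-project sets is of this kind, and listed the homogeneous measures that occur. Their moment formulas and counting estimates rest on this classification. See \cite{FM} for its place in the wider problem of describing invariant point processes. The purpose of this paper is to give a simpler proof of it.

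\subsection{The classification theorem}
Let $\Cl(\R^d)$ be the space of closed subsets of $\R^d$ (see \S\ref{subsec: CF}). A \emph{Ratner-Marklof-Str\"ombergsson (RMS) measure} is an $\SL_d(\R)$-invariant and ergodic Borel probability measure on $\Cl(\R^d)$ for which almost every set is an irreducible cut-and-project set. Such a measure is \emph{affine} if $\ASL_d(\R)$ preserves it, and \emph{linear} if not.

\begin{thm}[{\cite[Thm.~1.1]{RSW}}]\label{thm: main}
Let $\mu$ be an RMS measure on $\Cl(\R^d)$. After applying a dilation of $\R^d$ to $\mu$, one can find $n=d+m$, a window $W\subset\R^m$ satisfying \textbf{\textup{(Reg)}}, a grid $\LL_1=g_1\Z^n$ with $g_1\in\ASL_n(\R)$ satisfying \textbf{\textup{(D)}} and \textbf{\textup{(I)}}, and a connected real algebraic group $H\subset \ASL_n(\R)$, with the following properties.
\begin{itemize}
\item[(i)] The orbit $H\LL_1\subset\ALN_n$ is closed and carries an $H$-invariant probability measure $\bar\mu$, whose image under $\LL\mapsto\Lambda(\LL,W)$ is $\mu$.
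\item[(ii)] The group $g_1^{-1}Hg_1$ equals $H'$ if $\mu$ is linear, and $H'\ltimes\R^n$ if $\mu$ is affine. Here $H'$ is the group of real points of a $\Q$-subgroup of $\ASL_n$ which is $\Q$-isomorphic to $\Res_{\KK/\Q}(\mathbf G)$, where $\KK$ is a real number field and, for some $k\geq d$, either
\begin{itemize}
\item[$\bullet$] $\mathbf G$ is the $\KK$-group $\SL_k$ and $n=k\deg(\KK/\Q)$; or
\item[$\bullet$] $\mathbf G$ is the $\KK$-group $\Sp_{2k}$, $d=2$ and $n=2k\deg(\KK/\Q)$.
\end{itemize}
\item[(iii)] If $\mu$ is affine then every translation of $\Vphys$ preserves $\mu$. If $\mu$ is linear then no nontrivial translation does.
\end{itemize}
\end{thm}

\subsection{The proof and its relation to earlier work}
The only earlier proof that we know of is the one in \cite[\S\S3--4]{RSW}. It shows that the linear part of $H$ is semisimple and that $\SL_d(\R)$ lies in one simple factor. That factor is identified by a theorem of Morris, proved using Mostow's theorem on self-adjoint groups and the maximality of $\Sp_{2k}$ in $\SL_{2k}$. The field $\KK$ is then extracted from the Galois action on the simple factors.

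We find the field first. Consider the smallest rational Lie algebra containing $\fsl_d(\R)$. Its commutant is a division algebra which acts on $\Vphys$ by real scalars, so it is a real number field. Over this field the Lie algebra acts absolutely irreducibly, and a direct computation shows that it is special linear or symplectic. No decomposition into simple factors and no Galois action are needed, nor are the two theorems behind Morris's result.

The dynamical part also becomes lighter. As in \cite{RSW}, we rely on Ratner's work and on the algebraicity of the groups it produces. However, one unipotent orbit takes the place of Shah's theorem on expanding translates \cite{Shah96}. Moreover, the openness of the orbits of grid points, for which \cite[Lemma~4.2]{RSW} appeals to a result of Eskin, Mozes and Shah, is now a matter of linear algebra over $\KK$.

Several ideas are taken from \cite{RSW}, and are proved again here: the deduction of irreducibility from \textbf{(D)} and \textbf{(I)}, the resulting dichotomy for the translations in $H$, and the plan of lifting a generic set to a grid and pushing forward by an almost everywhere continuous map. Lemma \ref{lem: real} is a variant of Morris's theorem \cite[Thm.~3.5]{RSW}, with irreducibility in place of simplicity. It belongs to a classical family of results on irreducible algebras and groups containing elements of rank one or transvections \cite{GQS, McL}, and the grading in its proof is a standard tool in the study of extremal elements \cite{CIR}. Recovering a field as a commutant (compare the centroid in \cite[Chap.~X]{Jac}) and selecting a one-parameter subgroup by a countability argument are also familiar devices.

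\section{Basics}

\subsection{Cut-and-project sets}\label{subsec: cp}
The conditions defining irreducibility are:
\begin{itemize}
\item[\textbf{(D)}] $\overline{\piint(\LL)}=\Vint$.
\item[\textbf{(I)}] $\piphys$ is one-to-one on $\LL$.
\item[\textbf{(Reg)}] $W$ is a bounded Borel set with nonempty interior, and $\partial W$ is Lebesgue null.
\end{itemize}
Throughout, $F$ denotes one of the groups $\SL_d(\R)$ and $\ASL_d(\R)$. We embed it in $\ASL_n(\R)$ by letting it act on the $\Vphys$-coordinate alone. Its Lie algebra is $\ff$, and $\fs\subset\ff$ is the Lie algebra of $\SL_d(\R)$. For a fixed window $W$ satisfying \textbf{(Reg)}, the map
$$\Psi:\ALN_n\to\Cl(\R^d),\qquad \Psi(\LL)=\Lambda(\LL,W),$$
is $F$-equivariant.

\subsection{Chabauty-Fell topology}\label{subsec: CF}
The space $\Cl(\R^d)$ is compact and metrizable, and $\ASL_d(\R)$ acts on it continuously. A sequence $C_j$ converges to $C$ if and only if every point of $C$ is a limit of points $y_j\in C_j$, and $C$ contains every limit of points $y_j\in C_j$ taken along a subsequence.

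The Borel $\sigma$-algebra is generated by the sets $\{C: C\cap O\neq\varnothing\}$ with $O\subset \R^d$ open. Since $\Psi(g\Z^n)$ meets $O$ exactly when $gz\in O\times W$ for some $z\in\Z^n$, the map $\Psi$ is Borel.

\subsection{Rational structures and restriction of scalars}\label{subsec: rational}
Identifying $\R^n$ with $\R^n\times\{1\}$, we view $\ASL_n$ as a subgroup of $\SL_{n+1}$. Its Lie algebra consists of the matrices $Y=\left(\begin{smallmatrix}A&b\\0&0\end{smallmatrix}\right)$ with $\tr A=0$. We also think of $Y$ as the vector field $x\mapsto Ax+b$.

Let $\LL=g\Z^n\in\ALN_n$. An algebraic subgroup $\mathbf J\subset\ASL_n$ is \emph{$\LL$-rational} if $g^{-1}\mathbf Jg$ is defined over $\Q$. Put
$$V=\spa_\Q(\LL-\LL),\qquad \fa=\Ad(g)\big(\fsl_n(\Q)\ltimes\Q^n\big).$$
These are $\Q$-forms of $\R^n$ and of the Lie algebra of $\ASL_n(\R)$, and $\fa$ consists of those $Y$ which map $\LL+V$ into $V$. If $U$ is a $\Q$-subspace of $V$, $\End_\Q(V)$ or $\fa$, we write $U_\R\cong U\otimes_\Q\R$ for its real span. Since $(U\cap U')_\R=U_\R\cap U'_\R$, there is a smallest Lie $\Q$-subalgebra $\fh\subset\fa$ with $\ff\subset\fh_\R$. We call it the \emph{rational hull} of $\ff$.

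Suppose that $V$ has been given the structure of a vector space over a number field $\KK$. Let $\mathbf G$ be either $\SL_\KK(V)\cong\SL_k$ with $k\geq2$, or $\Sp_\KK(V,\omega)\cong\Sp_{2k}$ for a $\KK$-bilinear symplectic form $\omega$. The restriction of scalars $\Res_{\KK/\Q}(\mathbf G)$ is a $\Q$-subgroup of $\SL_\Q(V)$. Its Lie algebra is $\fsl_\KK(V)$ or $\fsp_\KK(V,\omega)$, regarded as a semisimple Lie algebra over $\Q$. Its group of real points $G\subset\SL_n(\R)$ is a product of real and complex special linear or symplectic groups, and so is connected. The groups
\begin{align}
H&=\{x\mapsto o+\gamma(x-o):\gamma\in G\},\quad\text{where } o\in\LL+V, \label{eq: linear}\\
H&=\{x\mapsto \gamma x+b:\gamma\in G,\ b\in\R^n\} \label{eq: affine}
\end{align}
will be called \emph{standard groups} for $\LL$. Each is connected, and is the group of real points of an $\LL$-rational algebraic group. The second is the semidirect product of the first with $\R^n$.

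We use two textbook facts about finite-dimensional representations over $\Q$. By \emph{Weyl's theorem}, those of a semisimple Lie algebra are completely reducible. By \emph{Schur's lemma and the density theorem}, if a set of operators acts irreducibly on $V$, then its commutant $\KK$ is a division algebra, and the unital associative $\Q$-algebra generated by the set is $\End_\KK(V)$.

\subsection{Ratner's theorem and generic points}
A point $z$ is \emph{generic} for a flow $\{w_t\}$ and a probability measure $\nu$ if
$$\frac1T\int_0^Tf(w_tz)\,dt\longrightarrow\int f\,d\nu\qquad(T\to\infty)$$
for all bounded continuous $f$. The following is Ratner's equidistribution theorem \cite[Thm.~B]{Ratner}, combined with Shah's description of the group attached to an orbit-closure in an arithmetic quotient \cite[Prop.~3.2]{Shah91} (see also \cite{Tomanov}).

\begin{thm}[Ratner, Shah]\label{thm: Ratner}
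Let $\LL\in\ALN_n$, and let $\{w_t\}\subset\ASL_n(\R)$ be a one-parameter group of unipotent matrices. Let $\mathbf J$ be the smallest $\LL$-rational algebraic group containing $\{w_t\}$, and let $J$ be the identity component of $\mathbf J_\R$. Then $J\LL$ is closed and carries a unique $J$-invariant probability measure $\nu$, and $\LL$ is generic for $\{w_t\}$ and $\nu$.
\end{thm}

Let $E_{ij}$ denote the matrix units, and let $u_t=\exp(tE_{12})\in\SL_d(\R)$. Unless another flow is named, `generic' refers to $\{u_t\}$. Moore's theorem \cite{Moore} says that an ergodic probability-preserving action of $\SL_d(\R)$ remains ergodic on restriction to any closed noncompact subgroup.

\begin{prop}\label{prop: generic}
Let $\nu$ be an $F$-invariant ergodic probability measure on $\Cl(\R^d)$ or on $\ALN_n$. Then for $\nu$-a.e.\ $z$, the point $gz$ is generic for $\nu$ for Haar-a.e.\ $g\in F$.
\end{prop}

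\begin{proof}
The measure $\nu$ is $\SL_d(\R)$-ergodic even when $F=\ASL_d(\R)$. Indeed, each translation has $\SL_d(\R)$-conjugates arbitrarily near the identity, so it fixes every $\SL_d(\R)$-invariant vector in $L^2(\nu)$. By the theorems of Moore and Birkhoff, the generic points form a conull Borel set. Hence for each $g\in F$, the point $gz$ is generic for a.e.\ $z$. Now apply Fubini's theorem.
\end{proof}

\section{Classification of rational hulls}

\subsection{Statement, and reduction to linear parts}
This section is purely algebraic. We fix a grid $\LL\in\ALN_n$ satisfying \textbf{(D)} and \textbf{(I)}, and keep the notation of \S\ref{subsec: rational}.

\begin{thm}\label{thm: hull}
Let $\fh$ be the rational hull of $\ff$. Then $\fh_\R$ is the Lie algebra of a standard group $H$ for $\LL$. The field $\KK$ is real, $k\geq d$, and $d=2$ in the symplectic case.
\end{thm}

The substance of the theorem is the corresponding statement for linear maps.

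\begin{lem}\label{lem: linear}
Let $\fg$ be the smallest Lie $\Q$-subalgebra of $\fsl_\Q(V)$ with $\fs\subset\fg_\R$. Then $\fg$ acts irreducibly on $V$, its commutant $\KK$ is a real number field, and for some $k\geq d$ one of the following holds:
\begin{itemize}
\item $\dim_\KK V=k$ and $\fg=\fsl_\KK(V)$;
\item $\dim_\KK V=2k$, $d=2$, and $\fg=\fsp_\KK(V,\omega)$ for a symplectic form $\omega$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm: hull} assuming Lemma \ref{lem: linear}]
Let $\lambda:\fa\to\fsl_\Q(V)$ send a vector field to its linear part, so that $\ker\lambda=V$. The real span of $\lambda^{-1}(\fg)$ contains $\ff$, and that of $\lambda(\fh)$ contains $\fs$. The minimality of $\fh$ and of $\fg$ therefore gives $\lambda(\fh)=\fg$. Since $[Y,b]=\lambda(Y)b$ for $b\in V$, the subspace $\fh\cap V$ is $\fg$-invariant, and so it is $V$ or $0$.

In the first case $\fh=\lambda^{-1}(\fg)$, and we obtain \eqref{eq: affine}. In the second case $\fh\cong\fg$ is semisimple. It acts on $\spa_\Q(\LL\times\{1\})\subset\R^{n+1}$, and maps this space into the hyperplane $V\times\{0\}$. By Weyl's theorem the hyperplane has an invariant complement. This is a line annihilated by $\fh$, spanned by a vector $(o,1)$ with $o\in\LL+V$. Thus $\fh=\{x\mapsto A(x-o):A\in\fg\}$, and we obtain \eqref{eq: linear}.
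\end{proof}

\subsection{Preparation for the proof of Lemma \ref{lem: linear}}

\begin{lem}\label{lem: real}
Let $r\geq d\geq2$, and let $\fl\subset\fsl_r(\R)$ be a Lie subalgebra which acts irreducibly on $\R^r$ and contains the top-left copy of $\fsl_d(\R)$. Then either $\fl=\fsl_r(\R)$, or $d=2$, $r\geq4$ and $\fl=\fsp(\R^r,\beta)$ for a symplectic form $\beta$ with $\beta(e_1,e_2)=1$.
\end{lem}

\begin{proof}
We may assume $r>2$. Let $e_1^*,\dots,e_r^*$ be the basis dual to the standard one, and put $P=\spa(e_1,e_2)$ and $N=\spa(e_3,\dots,e_r)$. Elements of $N^*$ are extended by zero on $P$, and $v\otimes\phi$ denotes the operator $w\mapsto\phi(w)v$. For $v\in N$ and $\phi\in N^*$ set
$$x(v,\phi)=e_1\otimes\phi+v\otimes e_2^*,\qquad y(v,\phi)=e_2\otimes\phi-v\otimes e_1^*.$$
Multiplying out gives
\begin{equation}\label{eq: bracket}
[x(v,\phi),y(w,\psi)]=v\otimes\psi+w\otimes\phi-\phi(w)E_{11}-\psi(v)E_{22}.
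\end{equation}

Let $\Delta=E_{11}-E_{22}\in\fl$, and decompose $\fl=\bigoplus_{j=-2}^2\fl_j$ into eigenspaces of $\ad\Delta$. Then $\fl_2=\R E_{12}$ and $\fl_{-2}=\R E_{21}$, while $\fl_0$ preserves $\R e_1$, $\R e_2$ and $N$. The elements of $\fl_1$ have the form $x(v,\phi)$, and those of $\fl_{-1}$ have the form $y(v,\phi)$. Since $[E_{21},x(v,\phi)]=y(v,\phi)$ and $[E_{12},y(v,\phi)]=x(v,\phi)$, there is a single subspace $M\subset N\oplus N^*$ such that
$$\fl_1=x(M),\qquad \fl_{-1}=y(M).$$

We claim that \emph{$M$ projects onto both $N$ and $N^*$.} Its projection to $N$ is $N'=\fl_1e_2$, and the annihilator of its projection to $N^*$ is $N''=\{w\in N:\fl_1w=0\}$. Both are $\fl_0$-invariant, because $[\fl_0,\fl_1]\subset\fl_1$. For $j\neq0$, the elements of $\fl_j$ have image in $P\oplus N'$ and vanish on $N''$. So $P\oplus N'$ and $N''$ are $\fl$-invariant. By irreducibility $N'=N$ and $N''=0$, as claimed.

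\medskip
\emph{Case 1: $s=\phi(v)\neq0$ for some $(v,\phi)\in M$.} This is always so when $d\geq3$, since then $x(e_3,e_3^*)=E_{13}+E_{32}\in\fl$. By \eqref{eq: bracket}, $\fl$ contains $2v\otimes\phi-s(E_{11}+E_{22})$, and hence also
$$[2v\otimes\phi-s(E_{11}+E_{22}),\,x(v,\phi)]=3s\,x(v,-\phi).$$
So $(v,0)$ and $(0,\phi)$ lie in $M$. It follows that for every $(w,\psi)\in M$, the algebra $\fl$ contains
$$\big[[x(0,\phi),y(w,\psi)],\,x(v,0)\big]=[w\otimes\phi-\phi(w)E_{11},\,v\otimes e_2^*]=s\,x(w,0).$$
The claim now gives $N\oplus0\subset M$, and then $M=N\oplus N^*$. In particular $\fl$ contains $E_{1j}$ and $E_{j1}$ for all $j>1$, and these generate $\fsl_r(\R)$.

\medskip
\emph{Case 2: $\phi(v)=0$ for all $(v,\phi)\in M$.} Here $d=2$. Polarizing, we get $\phi(w)+\psi(v)=0$ for all $(v,\phi),(w,\psi)\in M$. As $w$ may be any vector of $N$, this shows that $v=0$ forces $\phi=0$. Hence
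$$M=\{(v,\beta(v,\cdot)):v\in N\}$$
for an alternating form $\beta$ on $N$, which is nondegenerate because $M$ projects onto $N^*$. Extend $\beta$ to a symplectic form on $\R^r$ by $\beta(e_1,e_2)=1$ and $\beta(P,N)=0$.

The algebra $\fsp=\fsp(\R^r,\beta)$ is spanned by the operators
$$v\cdot w=v\otimes\beta(w,\cdot)+w\otimes\beta(v,\cdot)\qquad(v,w\in\R^r).$$
Those with $v,w\in P$ span the top-left $\fsl_2(\R)$. For $(v,\phi)\in M$ we have $x(v,\phi)=e_1\cdot v$ and $y(v,\phi)=e_2\cdot v$, and \eqref{eq: bracket} becomes
$$[e_1\cdot v,\,e_2\cdot w]=v\cdot w-\beta(v,w)\Delta\qquad(v,w\in N).$$
Thus $\fsp\subset\fl$, and $\fl_j\subset\fsp$ for $j\neq0$.

Finally, write an element of $\fl_0$ as $a\Delta+c\,\mathrm{Id}+S$, where $SP=0$ and $SN\subset N$. Then $\ad S$ preserves $\fl_1$, and $[S,x(v,\phi)]=x(Sv,-\phi\circ S)$. This says that $\beta(Sv,w)=-\beta(v,Sw)$ for $v,w\in N$, so $S\in\fsp$. Taking traces gives $c=0$. Hence $\fl_0\subset\fsp$, and $\fl=\fsp$.
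\end{proof}

\subsection{Proof of Lemma \ref{lem: linear}}\label{subsec: proof}
There are four steps.

\medskip
\textbf{Step 1: $\fg$ acts irreducibly on $V$.}
Let $U\subset V$ be an invariant $\Q$-subspace containing some $v\neq0$. By \textbf{(I)} we have $\piphys(v)\neq0$, so $U_\R\supset\fs v=\Vphys$. By \textbf{(D)}, the image of $\LL$ in $\R^n/U_\R$ is therefore dense. It is also discrete, because $U\subset V$. Hence $U=V$.

\medskip
\textbf{Step 2: the field $\KK$.}
By Schur's lemma, the commutant $\KK$ of $\fg$ in $\End_\Q(V)$ is a finite-dimensional division algebra over $\Q$. Each $a\in\KK$, extended linearly to $\R^n$, commutes with $\fs$. So it preserves $\Vphys=\fs\R^n$ and $\Vint=\{v:\fs v=0\}$, and it acts on $\Vphys$ as a real scalar $\sigma(a)$. The map $\sigma:\KK\to\R$ is a unital homomorphism from a division ring, hence injective. Thus $\KK$ is a real number field, which we identify with $\sigma(\KK)$.

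For nonzero $a\in\KK$ we have $a\fs=\sigma(a)\fs=\fs$. Therefore the real span of $\fg\cap a\fg$, which is an ideal of $\fg$, contains $\fs$. By minimality $\fg\subset a\fg$ for all such $a$. In other words, $\fg$ is a $\KK$-subspace of $\End_\KK(V)$. In the same way $[\fs,\fs]=\fs$ gives $\fg=[\fg,\fg]\subset\fsl_\KK(V)$.

\medskip
\textbf{Step 3: extension of scalars from $\KK$ to $\R$.}
The algebra $\KK\otimes_\Q\R$ acts on $\R^n$ and commutes with $\fg_\R$. It is a product of fields, and $\sigma$ extends to the projection onto one factor. Let $\vre$ be the identity element of this factor, and put
$$V_1=\vre\R^n\cong V\otimes_{\KK}\R.$$
The idempotent $\vre$ acts on $\Vphys$ as $\sigma(\vre)=1$ and preserves $\Vint$, so $V_1=\Vphys\oplus\vre\Vint$. Let $\fl$ be the restriction of $\fg_\R$ to $V_1$. In a basis adapted to this decomposition, $\fl$ contains the top-left copy of $\fsl_d(\R)$.

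Let $r=\dim_\KK V=\dim_\R V_1\geq d$. In a $\KK$-basis of $V$, the restriction map $\End_\KK(V)\to\End_\R(V_1)$ is the inclusion $\Mat_r(\KK)\subset\Mat_r(\R)$, and $\fl$ is the $\R$-span of the $\KK$-subspace $\fg$ inside $\Mat_r(\R)$. Therefore
$$\fl\subset\fsl_r(\R),\qquad \dim_\R\fl=\dim_\KK\fg.$$
By the density theorem $\fg$ generates the associative algebra $\Mat_r(\KK)$. So $\fl$ generates $\Mat_r(\R)$, and acts irreducibly on $V_1$. Hence Lemma \ref{lem: real} applies to $\fl$.

\medskip
\textbf{Step 4: return to $\KK$.}
If $\fl=\fsl_r(\R)$, then $\fg=\fsl_\KK(V)$ by comparing dimensions, and we take $k=r$. Otherwise $d=2$, $r=2k\geq4$ and $\fl=\fsp(V_1,\beta)$. Invariance of an alternating form under $\fg$ is a homogeneous linear system with coefficients in $\KK$. It has the nonzero solution $\beta$ over $\R$, so it has a nonzero solution $\omega$ over $\KK$. The radical of $\omega$ is $\fg$-invariant, hence zero by Step 1. Thus $\fg\subset\fsp_\KK(V,\omega)$, and again the dimensions agree.
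\qed

\section{Realizing RMS measures via $\Psi_*$}

In the next two lemmas, $\LL\in\ALN_n$ satisfies \textbf{(D)} and \textbf{(I)}, and $H$ is the standard group given by Theorem \ref{thm: hull}. Since $F$ is connected and $\ff\subset\fh_\R$, we have $F\subset H$.

\begin{lem}\label{lem: equidistribution}
The orbit $H\LL$ is closed and carries an $H$-invariant probability measure $\bar\mu$. For Haar-a.e.\ $g\in F$, the grid $g\LL$ is generic for $\bar\mu$.
\end{lem}

\begin{proof}
For $g\in F$ let $X_g=\Ad(g^{-1})E_{12}$. These elements span an ideal of $\ff$. This ideal contains the simple algebra $\fs$, and so it contains $[\fs,\ff]=\ff$. Consequently, if $U\subset\fa$ is a $\Q$-subspace with $\ff\not\subset U_\R$, then $\{g:X_g\in U_\R\}$ is a proper analytic subset of the connected group $F$, and is null. There are only countably many $U$. So for a.e.\ $g$, every $\Q$-subspace $U\subset\fa$ with $X_g\in U_\R$ satisfies $\ff\subset U_\R$.

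Fix such a $g$, and apply Theorem \ref{thm: Ratner} to $\LL$ and $w_t=g^{-1}u_tg=\exp(tX_g)$. We have $J\subset H$, because $H$ is the group of real points of an $\LL$-rational group containing $\{w_t\}$. On the other hand, the Lie algebra of $J$ is $\fj_\R$ for a $\Q$-subalgebra $\fj\subset\fa$. It contains $X_g$, hence $\ff$, hence $\fh_\R$. So $J=H$. Thus $H\LL$ is closed, $\bar\mu$ exists, and $\LL$ is generic for $\{w_t\}$ and $\bar\mu$. Since $u_tg\LL=gw_t\LL$ and $g$ preserves $\bar\mu$, the lemma follows.
\end{proof}

\begin{lem}\label{lem: continuity}
If $W$ satisfies \textbf{\textup{(Reg)}}, then the restriction of $\Psi$ to $H\LL$ is continuous at $\bar\mu$-a.e.\ point.
\end{lem}

\begin{proof}
Suppose that $v\in\LL$ is not fixed by $H$. Then the map $H\to\R^n$, $h\mapsto hv$, is a submersion. This is clear for \eqref{eq: affine}. For \eqref{eq: linear}, the vector $v-o\in V$ is nonzero, and each of $\fsl_\KK(V)$ and $\fsp_\KK(V,\omega)$ can send a nonzero vector to any vector of $V$. So the differential is onto at the identity, and by equivariance it is onto everywhere.

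The preimage of a null set under a submersion is null, and $\LL$ is countable. Hence a.e.\ $h\in H$ has the property that each $v\in\LL$ is either fixed by $H$ or satisfies $\piint(hv)\notin\partial W$. Fix such an $h$, and let $h_j\to h$ in $H$. For each $v\in\LL$ and all large enough $j$ we then have
\begin{equation}\label{eq: stable}
\piint(h_jv)\in W\iff\piint(hv)\in W.
\end{equation}
In particular, every point of $\Psi(h\LL)$ is a limit of points of $\Psi(h_j\LL)$. Conversely, suppose that along a subsequence $\piphys(h_jv_j)\to y$, where $v_j\in\LL$ and $\piint(h_jv_j)\in W$. As $W$ is bounded, the $v_j$ are bounded, so infinitely many of them equal a single $v$. By \eqref{eq: stable}, $y=\piphys(hv)\in\Psi(h\LL)$. Thus $\Psi(h_j\LL)\to\Psi(h\LL)$.

Since $H\LL$ is closed, the map $h\mapsto h\LL$ is a local homeomorphism onto $H\LL$, and it locally identifies Haar measure with $\bar\mu$. This proves the lemma.
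\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $F=\ASL_d(\R)$ if $\mu$ is affine, and $F=\SL_d(\R)$ if $\mu$ is linear. By Proposition \ref{prop: generic} there is an irreducible cut-and-project set $\Lambda=\Lambda(\LL_1,W)$ such that $g\Lambda$ is generic for $\mu$ for a.e.\ $g\in F$. This choice fixes $m$ and $W$. Dilations normalize $F$ and commute with $\{u_t\}$, and $c\Lambda=\Lambda(c\LL_1,cW)$ for $c>0$. So after dilating $\mu$, $\Lambda$, $\LL_1$ and $W$ by a common factor, we may assume that $\LL_1\in\ALN_n$.

Let $H$ and $\bar\mu$ be attached to $\LL_1$ by Theorem \ref{thm: hull} and Lemma \ref{lem: equidistribution}. Choose $g\in F$ so that $g\Lambda$ is generic for $\mu$ and $g\LL_1$ is generic for $\bar\mu$. The measures $\frac1T\int_0^T\delta_{u_tg\LL_1}\,dt$ are carried by the closed set $H\LL_1$, so they converge weakly to $\bar\mu$ as measures on that set. Let $f$ be a continuous function on $\Cl(\R^d)$. The restriction of $f\circ\Psi$ to $H\LL_1$ is bounded and Borel, and it is $\bar\mu$-a.e.\ continuous by Lemma \ref{lem: continuity}. The equivariance of $\Psi$ and the Portmanteau theorem give
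\begin{align*}
\int f\,d\mu&=\lim_{T\to\infty}\frac1T\int_0^Tf(u_tg\Lambda)\,dt\\
&=\lim_{T\to\infty}\frac1T\int_0^Tf\big(\Psi(u_tg\LL_1)\big)\,dt=\int f\circ\Psi\,d\bar\mu.
\end{align*}
Thus $\mu=\Psi_*\bar\mu$, which is (i).

If $H$ has the form \eqref{eq: affine}, then it contains $\ASL_d(\R)$, so $\mu$ is affine. If $H$ has the form \eqref{eq: linear}, then its subgroup $F$ fixes a point, so $F=\SL_d(\R)$ and $\mu$ is linear. Together with Theorem \ref{thm: hull}, this proves (ii).

Finally, the translations preserving $\mu$ form an $\SL_d(\R)$-invariant subgroup of $\Vphys$. Since $\SL_d(\R)$ is transitive on nonzero vectors, this subgroup is $0$ or $\Vphys$, which proves (iii).
\end{proof}

\begin{remark}
The same argument describes the measures on $\ALN_n$, as in \cite[Thm.~3.1]{RSW}. Let $\nu$ be an $F$-invariant ergodic probability measure on $\ALN_n$ which gives positive mass to the grids satisfying \textbf{(D)} and \textbf{(I)}. By Proposition \ref{prop: generic} there is such a grid $\LL$ with $g\LL$ generic for $\nu$ for a.e.\ $g\in F$. By Lemma \ref{lem: equidistribution}, $\nu$ is then the invariant measure on $H\LL$ for a standard group $H$. The invariant subspace containing $\Vphys$, on which the linear part of $H$ acts as a full special linear or symplectic group, is the space $V_1$ of \S\ref{subsec: proof}.
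\end{remark}

\begin{thebibliography}{RSW24}

\bibitem[CIR08]{CIR}
A.~M. Cohen, G.~Ivanyos and D.~A. Roozemond, \emph{Simple Lie algebras having extremal elements}, Indag. Math. (N.S.) \textbf{19} (2008), 177--188.

\bibitem[FM26]{FM}
M.~Fr\c{a}czyk and S.~Machado, \emph{$\ASL_n(\Z)$ invariant random subsets of $\Z^n$}, preprint (2026), arXiv:2605.16921.

\bibitem[GQS67]{GQS}
V.~Guillemin, D.~Quillen and S.~Sternberg, \emph{The classification of the irreducible complex algebras of infinite type}, J. Analyse Math. \textbf{18} (1967), 107--112.

\bibitem[Jac62]{Jac}
N.~Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem[MS14]{MS}
J.~Marklof and A.~Str\"ombergsson, \emph{Free path lengths in quasicrystals}, Comm. Math. Phys. \textbf{330} (2014), 723--755.

\bibitem[McL67]{McL}
J.~McLaughlin, \emph{Some groups generated by transvections}, Arch. Math. (Basel) \textbf{18} (1967), 364--368.

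\bibitem[Moo66]{Moore}
C.~C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem[Rat91]{Ratner}
M.~Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.

\bibitem[RSW24]{RSW}
R.~R\"uhr, Y.~Smilansky and B.~Weiss, \emph{Classification and statistics of cut-and-project sets}, J. Eur. Math. Soc. \textbf{26} (2024), 3575--3638. Statement numbers refer to arXiv:2012.13299.

\bibitem[Sha91]{Shah91}
N.~A. Shah, \emph{Uniformly distributed orbits of certain flows on homogeneous spaces}, Math. Ann. \textbf{289} (1991), 315--334.

\bibitem[Sha96]{Shah96}
N.~A. Shah, \emph{Limit distributions of expanding translates of certain orbits on homogeneous spaces}, Proc. Indian Acad. Sci. Math. Sci. \textbf{106} (1996), 105--125.

\bibitem[Tom00]{Tomanov}
G.~Tomanov, \emph{Orbits on homogeneous spaces of arithmetic origin and approximations}, Adv. Stud. Pure Math. \textbf{26} (2000), 265--297.

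\end{thebibliography}

\end{document}
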